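\documentclass{amsart}

\usepackage{amsmath,amssymb}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSp}{PSp}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\rk}{rk}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\F}{\mathbb{F}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title{Prescribing the ranks of string C-group representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We determine which sets of integers occur as the set of ranks of the string C-group
representations of a finite group. Every nonempty finite set of integers greater than 2
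occurs, and the group can be taken to be perfect. The `rank gap' of the alternating group
$\Alt(11)$ is therefore one instance of a phenomenon that is subject to no restriction at all.
For example, for each $n>3$ some finite perfect group is the automorphism group of abstract
regular polytopes of ranks $3$ and $n$, and of no other rank.
\end{abstract}

\noindent \textbf{Keywords:} abstract regular polytope, string C-group, rank gap, perfect group.

\noindent \textbf{2020 Math Subj. Class:} 52B11, 20F05, 20J06.

%%%%%%%
\section{Introduction}
For a finite group $G$, let $\rk(G)$ be the set of ranks of the abstract regular polytopes
with automorphism group $G$. Finding this set is the first of the three guiding problems in
Leemans' survey~\cite{survey}, and the answer has nearly always turned out to be an interval.
This is so for the symmetric groups~\cite{fl}, for the alternating groups of degree other than
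11~\cite{cflm,fl2}, and for the groups $\PSp(4,\F_q)$~\cite{br}. Brooksbank and
Leemans~\cite{bl} supplied a reason: their Rank Reduction Theorem passes, under a mild
hypothesis, from rank $n$ to rank $n-1$ in an arbitrary group. They knew of just one group with
a gap, namely $\Alt(11)$, whose ranks are 3 and 6 (see~\cite{fpr}), and they conjectured that no
other finite simple group has one. There is a second reason to expect intervals. The
distinguished generators of a polytope group are irredundant, and by a theorem of
Tarski~\cite{tarski} the sizes of the irredundant generating sets of a finite group always form
an interval. In this paper we show that the sets $\rk(G)$ are nevertheless arbitrary, even for
perfect groups.

We work with groups rather than polytopes. Suppose that $G$ is generated by involutions
$\rho_0,\ldots,\rho_{n-1}$. The pair $(G;\{\rho_0,\ldots,\rho_{n-1}\})$ is a
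{\em string C-group} of {\em rank} $n$ if it has the {\em commuting property}
\begin{align}
\label{eq:comm}
\rho_i\rho_j=\rho_j\rho_i\quad\text{whenever } |i-j|>1,
\end{align}
and the {\em intersection property}
\begin{align}
\label{eq:int}
\la\rho_i\mid i\in I\ra\cap\la\rho_j\mid j\in J\ra=\la\rho_k\mid k\in I\cap J\ra
\quad\text{for all } I,J\subseteq\{0,\ldots,n-1\}.
\end{align}
It is {\em irreducible} if no two consecutive generators commute. By~\cite[Section 2E]{arp},
$\rk(G)$ is the set of ranks of the string C-group representations of $G$. We prove the
following.

\begin{theorem}[Rank Realization]
\label{thm:main}
Let $R$ be a nonempty finite set of integers, each at least $3$. Then there is a finite perfect
group $G$ with $\rk(G)=R$. Moreover, all string C-group representations of $G$ are irreducible.
\end{theorem}

The group $G$ has a nilpotent normal subgroup whose quotient is a direct product of groups
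$\PSL(2,\F_p)$. It is not simple, and we do not settle the conjecture of~\cite{bl}. On the other
hand, the groups having a representation of rank 1 or 2 are easy to handle, so the theorem
gives a complete answer for finite groups in general.

\begin{corollary}
\label{coro:all}
A set of positive integers has the form $\rk(G)$ for a finite group $G$ if, and only if, it is
$\{1\}$, $\{2\}$, $\{2,3\}$, or a finite subset of $\{3,4,5,\ldots\}$.
\end{corollary}

The main difficulty is to control {\em every} representation of the group we build. Our group
maps onto a direct product of perfect groups $X_v$, each of which is generated by three
consecutive terms of any generating sequence satisfying~\eqref{eq:comm}. A representation thus
gives each $X_v$ an integer position, and its rank is determined by the two extreme positions.
We find ways to force two positions to be close, to be distinct, or not to be adjacent. These
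constraints suffice to assemble the $X_v$ into arms of prescribed lengths, which must be
either folded up completely or stretched out completely.

Section~\ref{sec:covers} shows how to obtain the intersection property by passing to a cover of
odd degree. Section~\ref{sec:psl} collects the facts about $\PSL(2,\F_p)$ needed for the groups
$X_v$, and Section~\ref{sec:modules} uses cohomology to measure the distance between two
positions. The group $G$ is constructed in Section~\ref{sec:construction}, and its ranks are
determined in Section~\ref{sec:proof}. No computer calculations are used.

%%%%%%%
\section{Strings and their covers}
\label{sec:covers}
Since we pass constantly to quotients, we allow generators to be trivial. A {\em string} in a
finite group $G$ is a generating sequence $\rho=(\rho_0,\ldots,\rho_{n-1})$ that
satisfies~\eqref{eq:comm} and has $\rho_i^2=1$ for all $i$. Put
$G_{[i,j]}=\la\rho_k\mid i\leq k\leq j\ra$, which is trivial if $i>j$, and define $G_{\leq j}$
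and $G_{\geq i}$ similarly. Given a surjection $B\to G$, a {\em lift} of $\rho$ is a string in
$B$ that maps to $\rho$. Note that a lift is required to generate $B$.

We use the intersection property in the form
\begin{align}
\label{eq:ip}
G_{\leq j}\cap G_{\geq i}=G_{[i,j]}.
\end{align}
By~\cite[Proposition 2E16]{arp}, a string of involutions is a string C-group provided that
$G_{\leq n-2}$ and $G_{\geq 1}$ are string C-groups which meet in $G_{[1,n-2]}$. By induction,
then, a string with $n\geq2$ is a string C-group if no two consecutive terms commute
and~\eqref{eq:ip} holds for all $i\leq j$. Our first lemma is a variant of an observation of
Conder and Oliveros~\cite{co}.

\begin{lemma}
\label{lem:three}
Let $(a,b,c)$ be a string in a nontrivial perfect group $G$. If $bc$ has odd order, then
$(G;\{a,b,c\})$ is a string C-group.
\end{lemma}

\begin{proof}
As $G$ is not solvable, $b$ commutes with neither $a$ nor $c$. Write
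$\la a,b\ra\cap\la b,c\ra=Z\la b\ra$ with $Z\leq\la bc\ra$. Then $Z$ has odd order, so
$Z\leq\la ab\ra$, and hence $Z$ is normal in $G$. A cyclic normal subgroup of a perfect group is
central. Since $b$ inverts $Z$, we get $Z=1$.
\end{proof}

Let $H$ be a direct product of nontrivial perfect groups. Call a string in $H$ {\em local} if
its projection to each factor is trivial outside three consecutive places $x,x+1,x+2$. We call
$x$ the {\em position} of that factor.

\begin{lemma}
\label{lem:local}
For a local string in $H$, the following hold.
\begin{enumerate}
\item[(a)] $H_{[x,x+2]}$ contains every factor in position $x$.
\item[(b)] $H_{\leq j}\cap H_{\geq j+2}=1$ for all $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
The group $H_{[x,x+2]}$ projects onto the product $X$ of the factors in position $x$, and its
projection to any other factor is solvable. So $X$ is the last term of its derived series,
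proving (a). In a factor with string $(a,b,c)$, either one of the two groups in (b) has trivial
image, or their images are $\la a\ra$ and $\la c\ra$. Since $a\neq c$, (b) follows.
\end{proof}

Monson and Schulte~\cite{ms} proved that every finite group with a string of involutions is
covered by a finite string C-group. We need a cover whose kernel has odd order. Like them we
treat one generator at a time, and each step resembles Pellicer's extension
construction~\cite{pellicer}.

\begin{proposition}
\label{prop:cover}
Let $\rho$ be a string in $H$ such that $H_{\leq j}\cap H_{\geq j+2}=1$ for all $j$, and let
$\lambda$ be a prime. Then there is a surjection $G\to H$, whose kernel is a finite
$\lambda$-group, and a lift of $\rho$ to $G$ that satisfies~\eqref{eq:ip} for all $i$ and $j$.
\end{proposition}

\begin{proof}
Suppose, for some $0\leq j\leq n-2$, that we have a surjection $G\to H$ with kernel a finite
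$\lambda$-group, and a lift (still written $\rho$), such that
\begin{enumerate}
\item[(i)] $G_{\leq k}\cap G_{\geq i}=G_{[i,k]}$ for all $k<j$ and all $i$;
\item[(ii)] $G_{\geq j+1}$ maps injectively to $H$.
\end{enumerate}
For $j=0$ we can take $G=H$. It suffices to construct a group $\hat G$ with the same properties
for $j+1$, because~\eqref{eq:ip} is trivial when $j=n-1$. Note that (ii) and the hypothesis give
$G_{\leq j}\cap G_{\geq j+2}=1$.

Put $C=G_{\leq j-1}G_{\geq j+3}$, let $V=\F_\lambda[G/C]$ be the permutation module, and let
$e\in V$ be the coset $C$. In $V\rtimes G$ define
\[
\hat\rho_{j+1}=(e-\rho_{j+1}e,\;\rho_{j+1}),\qquad \hat\rho_k=(0,\rho_k)\quad(k\neq j+1).
\]
The vector $e-\rho_{j+1}e$ is negated by $\rho_{j+1}$ and fixed by $C$, so these elements form a
string in the group $\hat G$ that they generate. Both $\hat G_{\leq j}$ and $\hat G_{\geq j+2}$
map injectively to $G$. Hence $\hat G$ inherits (i) for $k<j$, it satisfies (ii) for $j+1$, and
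$\hat G_{\leq j}\cap\hat G_{\geq j+2}=1$.

It remains to show that if $i\leq j+1$ and $(0,g)\in\hat G_{\leq j}\cap\hat G_{\geq i}$, then
$g\in G_{[i,j]}$. Write $(0,g)$ as a word in the $\hat\rho_k$ with $k\geq i$. Let
$g_s\in G_{\geq i}$ be the image of the part of the word that precedes the $s$th occurrence of
$\hat\rho_{j+1}$. Then
\[
\sum_s\,(g_se-g_s\rho_{j+1}e)=0.
\]
Put $E=G_{[i,j]}G_{\geq j+2}$. By (i), the stabilizer of $e$ in $G_{\geq i}$ is
\[
G_{\geq i}\cap C=(G_{\geq i}\cap G_{\leq j-1})\,G_{\geq j+3}=G_{[i,j-1]}G_{\geq j+3}\leq E.
\]
So $xe\mapsto xE$, for $x\in G_{\geq i}$, defines a linear map from the span of the orbit
$G_{\geq i}\,e$ to $\F_\lambda[G_{\geq i}/E]$. Every letter other than $\rho_{j+1}$ lies in $E$,
so the image of our sum telescopes to $E-gE$. Therefore $g\in E$. As $g\in G_{\leq j}$ and
$G_{\leq j}\cap G_{\geq j+2}=1$, it follows that $g\in G_{[i,j]}$.
\end{proof}

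%%%%%%%
\section{Strings in linear groups of dimension two}
\label{sec:psl}
Call a prime $p$ {\em admissible} if $p\equiv13\pmod{360}$ and $p\geq p_0$. Here $p_0$ is an
absolute constant, large enough for the estimates in Lemmas~\ref{lem:psl}
and~\ref{lem:spread}. For such $p$, the integers $(p+1)/2$ and $(p-1)/12$ are prime to 30.

Put $L_p=\PSL(2,\F_p)$, so that ${\rm Aut}(L_p)=\PGL(2,\F_p)$. We need two consequences of
Dickson's description of the subgroups of $L_p$~\cite[Section II.8]{huppert}. First, an element
of order at least 3 has a cyclic centralizer, of order $p$ or $(p\pm1)/2$. Secondly, as
$p\equiv5\pmod 8$ and $p\equiv3\pmod5$, a proper subgroup containing a four-group is dihedral
(possibly of order 4) or isomorphic to $\Alt(4)$. We also use Hall's lemma~\cite{hall}:
generating $n$-tuples of nonabelian finite simple groups together generate the direct product
if, and only if, no isomorphism between two of the groups carries one tuple to the other.

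A {\em triple} is a string $(a,b,c)$ in $L_p$. Its {\em left label} and {\em right label} are the
orders of $ab$ and $bc$. A {\em class} of strings is an orbit of $\PGL(2,\F_p)$. Let $T_p$ be the
set of classes of triples whose right label is prime to 6, and put $\kappa(p)=|T_p|$.

\begin{lemma}
\label{lem:psl}
Let $p$ be admissible.
\begin{enumerate}
\item[(a)] $T_p$ contains a class with both labels equal to $p$, and a class with even left label.
\item[(b)] There are fewer than $2\kappa(p)$ classes of triples.
\item[(c)] Let $\ell\geq7$ be a prime dividing $p-1$. Among any $\kappa(p)$ distinct classes of
triples, one has left label divisible by $\ell$, and one has right label divisible by $\ell$.
\item[(d)] Suppose that each term of a string in $L_p^{\kappa(p)}$ is either trivial, or
nontrivial in every coordinate. Then there are exactly three nontrivial terms, and they are
consecutive.
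\end{enumerate}
\end{lemma}

\begin{proof}
Let $a,b,c\in L_p$ be involutions, with $a$ and $c$ distinct and commuting. By the list of
subgroups above, they generate $L_p$ exactly when $b$ commutes with none of $a$, $c$, $ac$. The
pair $(a,c)$ lifts to anticommuting matrices $\mathbf i,\mathbf j$ with square $-1$. It is unique
up to conjugacy in $\PGL(2,\F_p)$, where its centralizer is $\la a,c\ra$. The involution $b$
lifts to $\pm(\xi\mathbf i+\eta\mathbf j+\zeta\mathbf{ij})$ with $\xi^2+\eta^2+\zeta^2=1$. Thus
the classes of triples correspond to the solutions in $\F_p$ of
\[
\xi^2+\eta^2+\zeta^2=1,\qquad \xi\eta\zeta\neq0,
\]
taken up to the eight changes of sign.

If $\xi=\pm1$, the left label is $p$. Otherwise it is the order of $\mu^2$, where
$\mu+\mu^{-1}=-2\xi$ and $\mu$ lies in the subgroup of $\F_{p^2}^{\times}$ of order $p-1$ or
$p+1$. The right label depends on $\eta$ in the same way. Since $-1$ is a square, there is a
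solution with $\eta=1$ for every $\xi\neq0$. Taking $\xi=1$, and then taking $\mu$ of order
$p-1$, proves (a).

Each $\xi\neq0,\pm1$ occurs in $p+O(1)$ solutions, and $\xi=\pm1$ occurs in $O(p)$. The maps
$\mu\mapsto\xi$ and $\mu\mapsto\mu^2$ are both two-to-one. Hence the number of classes whose left
label lies in a given set $\Lambda$ is $\nu p/8+O(p)$, where $\nu$ is the total number of
elements with order in $\Lambda$ in two cyclic groups of orders $(p-1)/2$ and $(p+1)/2$. The same
holds for right labels, and the implied constant is absolute. Up to bounded errors,
\[
\begin{array}{ll}
\nu=p & \text{if $\Lambda$ consists of all positive integers},\\
\nu=7p/12 & \text{if $\Lambda$ consists of those prime to 6},\\
\nu\leq4p/7 & \text{if $\Lambda$ consists of those prime to $\ell$},\\
\nu=p/2 & \text{if $\Lambda$ consists of the divisors of $(p-1)/2$}.
\end{array}
\]
As $1/2<4/7<7/12$, parts (b) and (c) follow.

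For (d), consider the nontrivial terms in one coordinate. The group $L_p$ is simple, so these are
consecutive, there are at least three of them, and no two neighbors commute. Let $a,b$ be the
first two. The centralizer of $ab$ is cyclic, so there are at most four. Suppose they are
$a,b,c,c'$. Then $c'$ is the unique involution centralizing $ab$, and the order of $ab$ divides
$(p-1)/2$. Since $c$ and $c'$ do not commute, $ac$ is neither $1$ nor $c'$. So $b$ does not
commute with $ac$, and $(a,b,c)$ is a triple, which determines $c'$. By the last line of the
table there are fewer than $\kappa(p)$ classes of such strings, contrary to Hall's lemma.
\end{proof}

%%%%%%%
\section{Measuring distance with modules}
\label{sec:modules}
Let $W$ be the Coxeter group generated by involutions $r_0,\ldots,r_{n-1}$ subject only to the
commuting property. A string $\rho$ in $H$ defines a surjection $W\to H$. For an $H$-module $M$,
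put
\[
h^1(\rho,M)=\dim H^1(W,M).
\]
Throughout this section $H\neq1$, and modules are over $\F_\lambda$ for a prime
$\lambda\equiv1\pmod{|H|}$. Thus $\lambda$ is odd, modules are semisimple, and the irreducible
modules are absolutely irreducible and correspond to the complex irreducible characters. The next
lemma is a form of a standard argument going back to Gasch\"utz~\cite{gaschutz}.

\begin{lemma}
\label{lem:lift}
Let $\rho$ be a string in $H$.
\begin{enumerate}
\item[(a)] Let $N=\bigoplus M^{k_M}$, where $M$ runs over the irreducible modules. Then $\rho$
lifts to $N\rtimes H$ if, and only if, $k_M\leq h^1(\rho,M)$ for all $M$.
\item[(b)] Let $B\to H$ be a surjection whose kernel $P$ is a finite $\lambda$-group, and suppose
that $\rho$ lifts to $B$. If $\rho'$ is a string in $H$ with three terms, and
$h^1(\rho',M)\geq h^1(\rho,M)$ for all irreducible $M$, then $\rho'$ lifts to $B$.
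\end{enumerate}
\end{lemma}

\begin{proof}
Let $K$ be the kernel of $W\to H$. The homomorphisms $W\to N\rtimes H$ lying over $W\to H$
correspond to the cocycles $f\colon W\to N$. Such a homomorphism fails to be onto exactly when
the submodule $f(K)$ is proper. This happens exactly when, for some $M$, a nontrivial linear
combination of the $k_M$ components of $f$ in $M$ vanishes on $K$. Since $H^1(H,M)=0$, the
cocycles vanishing on $K$ are the coboundaries. This proves (a).

By the Schur--Zassenhaus theorem, $B/\Phi(P)$ has the form considered in (a). So $\rho'$ lifts to
a string $(a,b,c)$ in $B/\Phi(P)$. The 2-groups $\la a,c\ra$ and $\la b\ra$ lift isomorphically
to subgroups of $B$, and these generate $B$ because $\Phi(P)\leq\Phi(B)$.
\end{proof}

Now let $H$ be a direct product of groups $L_p$, for various admissible $p$, and let $\rho$ be a
local string in $H$. The {\em spread} of a nontrivial irreducible module is the largest difference
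between the positions of two simple factors that act nontrivially on it (zero if there is only
one such factor). Counting cocycles, in the spirit of Scott~\cite{scott}, shows that cohomology
detects the spread.

\begin{lemma}
\label{lem:spread}
Let $M$ be a nontrivial irreducible $H$-module of dimension $d$ and spread $\delta$. Let $\theta$
be the value of its character at an element that is an involution in every simple factor.
\begin{enumerate}
\item[(a)] If $\delta\leq1$, then $h^1(\rho,M)=(d-5\theta)/4>0.24\,d$.
\item[(b)] If $\delta\geq2$, then $h^1(\rho,M)<0.22\,d$.
\item[(c)] Suppose that exactly two simple factors act nontrivially on $M$. If $\delta\geq3$,
then $h^1(\rho,M)<0.12\,d$. If $\delta=2$, and each of the two factors $L_p$ has both labels
equal to its characteristic $p$, then $h^1(\rho,M)>0.12\,d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each $L_p$ has one class of involutions, so $\theta$ is well defined. A cocycle $f$ is given by
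vectors $f(r_i)$, negated by $\rho_i$, such that
\begin{align}
\label{eq:cocycle}
(1-\rho_j)f(r_i)=(1-\rho_i)f(r_j)\quad\text{whenever }|i-j|>1.
\end{align}
In particular, $f(r_i)=0$ if $\rho_i$ acts trivially. We may therefore assume that $H$ is
faithful on $M$, that the least position is 0, and that $n=\delta+3$. Writing $Z^1$ for the space
of cocycles, we have $h^1(\rho,M)=\dim Z^1-d$.

The character $\chi$ of $M$ is a product of nontrivial irreducible characters of the simple
factors. The character table of $L_p$~\cite[Section 38]{dornhoff} gives
$|\chi(g)|\leq\epsilon d$ for all $g\neq1$, where $\epsilon=2/\sqrt{p_0}$. Hence, for any
$U\leq H$,
\begin{align}
\label{eq:free}
\text{each linear character of $U$ has multiplicity within $\epsilon d$ of $d/|U|$ in $M$.}
\end{align}
We bound $\dim Z^1$ by listing the generators in some order. If $f$ vanishes on those listed
before $r_i$, then $f(r_i)$ lies in the space $V_i$ of vectors that are negated by $\rho_i$ and
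fixed by each earlier $\rho_j$ with $|i-j|>1$. So $\dim Z^1\leq\sum\dim V_i$.

(a) If $\delta=1$, use the order $r_0,r_2,r_3,r_1$. Each $r_i$ commutes with at most one earlier
$r_j$, and then~\eqref{eq:cocycle} simply prescribes the component of $f(r_i)$ that is negated by
$\rho_j$. Thus $\dim Z^1=\sum\dim V_i$. The elements $\rho_1$, $\rho_2$, $\rho_0\rho_2$,
$\rho_0\rho_3$, $\rho_1\rho_3$ are involutions in every factor, so $\dim Z^1$ equals
\[
\frac{d-\chi(\rho_0)}2+\frac{d+\chi(\rho_0)-2\theta}4
+\frac{d+\chi(\rho_0)-\chi(\rho_3)-\theta}4+\frac{d+\chi(\rho_3)-2\theta}4,
\]
which is $5(d-\theta)/4$. If $\delta=0$, the order $r_0,r_2,r_1$ similarly gives
$(d-\theta)(\frac12+\frac14+\frac12)$, the same value. The inequality holds because
$|\theta|\leq\epsilon d$.

(b) List $r_0,r_2,r_{n-1},r_1,r_3$ first. By Lemma~\ref{lem:local}(a), the group
$\la\rho_0,\rho_1,\rho_2\ra$ fixes no nonzero vector, so $V_i=0$ for every remaining generator.
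The groups
\[
\la\rho_0\ra,\quad\la\rho_0,\rho_2\ra,\quad\la\rho_0,\rho_2,\rho_{n-1}\ra,\quad
\la\rho_1,\rho_{n-1}\ra
\]
have orders $2,4,8,4$. If $\rho_3=1$ then $V_3=0$. Otherwise $\la\rho_0,\rho_1,\rho_3\ra$ has
order at least 12, as one sees by projecting to a factor in position 0. By~\eqref{eq:free},
\[
h^1(\rho,M)\leq\left(\tfrac12+\tfrac14+\tfrac18+\tfrac14+\tfrac1{12}-1+5\epsilon\right)d
=\left(\tfrac5{24}+5\epsilon\right)d.
\]

(c) Write $M=M_1\otimes M_2$, where $M_1$ belongs to the factor in position 0, and put
$d_i=\dim M_i$. If $\delta\geq4$, discard the generators that act trivially. Those remaining
generate a direct product, acting on $M_1$ and $M_2$ separately and without fixed vectors, so
$h^1(\rho,M)=0$ by the K\"unneth formula.

Let $\delta=3$. The infinite dihedral groups $D_1=\la r_0,r_1\ra$ and $D_2=\la r_4,r_5\ra$ act on
$M_1$ and $M_2$ respectively, with fixed spaces of dimensions $e_i\leq(\frac16+\epsilon)d_i$.
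Each $D_i$ is a free product of two groups of order 2, so $\dim Z^1(D_i,M_i)\leq(1+\epsilon)d_i$,
and hence $\dim H^1(D_i,M_i)\leq e_i+\epsilon d_i$. The K\"unneth formula now gives
\[
\dim Z^1(D_1\times D_2,M)\leq(d-e_1e_2)+2e_1e_2+2\epsilon d
\leq\left(1+\tfrac1{36}+O(\epsilon)\right)d.
\]
If $f$ vanishes on $D_1\times D_2$, then $f(r_2)$ is negated by $\rho_2$ and fixed by
$\rho_0,\rho_4,\rho_5$. These four elements generate a group of order at least 24. A symmetric
statement holds for $f(r_3)$. Therefore
$h^1(\rho,M)\leq(\frac1{36}+\frac2{24}+O(\epsilon))d=(\frac19+O(\epsilon))d$.

Finally, let $\delta=2$. Any vector negated by $\rho_2$ and fixed by $\rho_0,\rho_4$ is the value
at $r_2$ of a cocycle that vanishes on the other generators. These cocycles form a space of
dimension at least $(\frac18-\epsilon)d$. The coboundaries among them come from vectors fixed by
$\la\rho_0,\rho_1\ra$, a group of order at least $2p_0$. Hence
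$h^1(\rho,M)\geq(\frac18-3\epsilon)d$.
\end{proof}

%%%%%%%
\section{The construction}
\label{sec:construction}
Fix $R$ as in Theorem~\ref{thm:main}, and put $S=\{r-3\mid r\in R\}$.
\medskip

\noindent{\bf Nodes and arms.}
Take a node $o$ of {\em height} 0 and, for each positive $s\in S$, nodes $v_{s,1},\ldots,v_{s,s}$
of heights $1,\ldots,s$. There is one exception: if $1\notin S$, we omit the node $v_{2,1}$. The
{\em arm} $A_s$ consists of $o$ and the nodes $v_{s,t}$. We single out three kinds of pairs.
\begin{enumerate}
\item[(i)] Two consecutive nodes of an arm form a {\em link}, whose {\em length} is the
difference of their heights.
\item[(ii)] If $0<s<s'$ lie in $S$, and $t$ is the least positive height in $A_s$, then
$\{v_{s,t},v_{s',t}\}$ is a link of length $t$.
\item[(iii)] Two nodes of an arm whose heights differ by 2 or 3 form a {\em conflict}.
\end{enumerate}
Every link has length 1 or 2. A {\em bar} is an arm or a link. If $0\notin S$, we write $o'$ for
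the highest node of the shortest arm.

For each $m\in S$ define
\[
x_m(o)=0,\qquad x_m(v_{s,t})=\begin{cases}t&\text{if }s\leq m,\\0&\text{if }s>m.\end{cases}
\]
These will be the positions in our representation of rank $m+3$. They have three evident
properties.
\begin{enumerate}
\item[(X1)] On a given bar, each $x_m$ is either constant or injective. We say that the bar is
{\em folded} or {\em stretched} at $m$ accordingly. Each bar is stretched at some $m$, and the
restriction of $x_m$ is the same for all such $m$. The two values on a stretched link differ by
its length.
\item[(X2)] If $\{u,v\}$ is a conflict, then $|x_m(u)-x_m(v)|\neq1$.
\item[(X3)] If $m>0$, every value of $x_m$ is taken on the arm $A_m$.
\end{enumerate}
\medskip

\noindent{\bf The primes.}
Choose distinct primes $\ell_e\geq7$, one for each conflict $e$. Then choose admissible primes
$p_v$ and $q_v$ for all nodes $v$, one at a time, as follows. List all the $\ell_e$, together
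with all primes greater than 5 that divide $|L_p|$ for some $p$ already chosen. We require the new
prime to exceed every listed prime and to be congruent to 2 modulo each of them, except that
$q_v\equiv1\pmod{\ell_e}$ whenever $v\in e$. This is possible by Dirichlet's theorem. If
$0\notin S$, we make no choice for $p_{o'}$, and put $p_{o'}=p_o$ instead. The outcome is this.
\begin{enumerate}
\item[(P)] A prime greater than 3 divides the order of at most one member of the family of all
$L_{p_v}$ and $L_{q_v}$, with two exceptions. For a conflict $e=\{u,v\}$, the prime $\ell_e$
divides exactly $|L_{q_u}|$ and $|L_{q_v}|$. If $0\notin S$, the prime divisors greater than 3 of
$|L_{p_o}|$ divide exactly $|L_{p_o}|$ and $|L_{p_{o'}}|$.
\end{enumerate}
\medskip

\noindent{\bf The groups at the nodes.}
For each node $v$, put
\[
X_v=\left(\SL(2,\F_{p_v})^{\kappa(p_v)}\times\SL(2,\F_{q_v})^{\kappa(q_v)}\right)
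\big/\la(-1,\ldots,-1)\ra.
\]
This group is perfect. It has a quotient $Q_v=L_{p_v}^{\kappa(p_v)}$, and a normal subgroup
$Y_v=\SL(2,\F_{q_v})^{\kappa(q_v)}$ that maps trivially to $Q_v$. Since $-1$ is the only
involution of $\SL(2,\F_p)$, an involution of $X_v$ is either central, or represented by an
element of order 4 in every coordinate.

Index the coordinates by $T_{p_v}$ and $T_{q_v}$. In each coordinate take a triple $(a,b,c)$ of
the corresponding class, and lift it to matrices, choosing the sign of $c$ so that $bc$ has odd
order. All these matrices have square $-1$, and $a$ and $c$ anticommute in every coordinate. We
thus obtain involutions $a_v,b_v,c_v\in X_v$ such that $a_v$ commutes with $c_v$, and $b_vc_v$ has
order prime to 6.

Let $H=\prod_vX_v$. For $m\in S$, let $\rho^{(m)}$ be the sequence of $m+3$ elements of $H$ whose
projection to $X_v$ has $a_v,b_v,c_v$ in places $x_m(v)$, $x_m(v)+1$, $x_m(v)+2$, and is trivial
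elsewhere. Two isomorphic simple factors of $H/Z(H)$ either carry different classes of triples,
or belong to $o$ and $o'$ and so have different positions. By Hall's lemma $\rho^{(m)}$ generates
$H$ modulo its center. As $H$ is perfect, $\rho^{(m)}$ is a local string in $H$.
\medskip

\noindent{\bf The groups at the bars.}
Choose distinct primes $\lambda_\beta\equiv1\pmod{|H|}$, one for each bar $\beta$, and put
$H_\beta=\prod_{v\in\beta}Q_v$. Let $\rho^\beta$ be the image of $\rho^{(m)}$ in $H_\beta$, where
$\beta$ is stretched at $m$. By (X1) this is independent of $m$, up to trivial terms at the end.
We now define a surjection $B_\beta\to H_\beta$, whose kernel $P_\beta$ is a
$\lambda_\beta$-group, such that $\rho^\beta$ has a lift satisfying~\eqref{eq:ip} for all $i,j$.

If $\beta$ is not a link, we apply Proposition~\ref{prop:cover} to $\rho^\beta$, as
Lemma~\ref{lem:local}(b) permits.

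Suppose that $\beta=\{u,v\}$ is a link. By Lemma~\ref{lem:psl}(a), each of $Q_u$ and $Q_v$ has a
simple factor in which both labels equal the characteristic. Let $M_\beta$ be an irreducible
$\F_{\lambda_\beta}H_\beta$-module on which just these two factors act nontrivially, and put
\[
k_\beta=h^1(\rho^\beta,M_\beta),\qquad N=M_\beta^{k_\beta}\rtimes H_\beta.
\]
Lift $\rho^\beta$ to $N$ by Lemma~\ref{lem:lift}(a). The group $N_{\leq j}\cap N_{\geq j+2}$ has
odd order by Lemma~\ref{lem:local}(b), and it is central in both $N_{\leq j}$ and
$N_{\geq j+2}$. The string has at most five nontrivial terms, so one of these two groups is
generated by at most two involutions, and its center is a 2-group. Hence
$N_{\leq j}\cap N_{\geq j+2}=1$, and we obtain $B_\beta$ by applying
Proposition~\ref{prop:cover} to $N$.
\medskip

\noindent{\bf The group \boldmath$G$.}
Let $G$ be the fiber product
\[
G=\Big\{(h,(g_\beta))\in H\times\prod_\beta B_\beta\;\Big|\;
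\text{$h$ and $g_\beta$ have the same image in $H_\beta$ for all $\beta$}\Big\}.
\]
It maps onto $H$ and onto each $B_\beta$. The kernel of $G\to H$ is $P=\prod_\beta P_\beta$, which
has odd order, and $P_\beta$ is the Sylow $\lambda_\beta$-subgroup of $G$. The groups $Z(H)$ and
$Y_v$ map trivially to every $H_\beta$. Using $h\mapsto(h,(1))$, we regard $Z(H)$ as a central
subgroup of $G$, and each $Y_v$ as a normal subgroup of $G$.

%%%%%%%
\section{The Rank Realization Theorem}
\label{sec:proof}
We first produce the required representations, and then show that there are no other ranks.

\begin{proposition}
\label{prop:exist}
The group $G$ is perfect, and $m+3\in\rk(G)$ for each $m\in S$.
\end{proposition}

\begin{proof}
A group generated by involutions is perfect if it has a perfect quotient by a normal subgroup of
odd order. In particular, each $B_\beta$ is perfect.

Fix $m\in S$. For every bar $\beta$, the image of $\rho^{(m)}$ in $H_\beta$ has a lift to
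$B_\beta$ that satisfies~\eqref{eq:ip} for all $i,j$. If $\beta$ is stretched, this holds by
construction. If $\beta$ is folded, the image is a string $\rho'$ with three terms, padded with
trivial ones. By Lemma~\ref{lem:spread}(a) and (b), $h^1(\rho',M)\geq h^1(\rho^\beta,M)$ for every
nontrivial irreducible $M$, and both sides vanish for trivial $M$. So $\rho'$ lifts by
Lemma~\ref{lem:lift}(b), and Lemma~\ref{lem:three} applies to the lift.

Together with $\rho^{(m)}$, these lifts define elements $\rho_0,\ldots,\rho_{m+2}$ of $G$. The
group they generate maps onto $H$ and onto each $B_\beta$, so its order is divisible by $|H|$ and
by each $|P_\beta|$. They therefore form a string in $G$, and $G$ is perfect. If $m=0$ we are done
by Lemma~\ref{lem:three}, so let $m>0$. No two consecutive terms commute, even in $H$. It remains
to prove~\eqref{eq:ip} for $1\leq i\leq j\leq m+1$.

Let $g\in G_{\leq j}\cap G_{\geq i}$. Then
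\begin{align}
\label{eq:bars}
\text{the image of $g$ in each $B_\beta$ lies in $(B_\beta)_{[i,j]}$.}
\end{align}
After multiplying by an element of $G_{[i,j]}$, we may assume that $g$ has trivial image in $Q_v$
for every $v\in A_m$. Let $h$ be the image of $g$ in $H$. Our main task is to show that
$h\in H_{[i,j]}$. We say that two elements of $H$ {\em agree at $x$} if they have the same
component in $X_v$ whenever $x_m(v)=x$, and that $x$ is {\em occupied} if there is such a node
$v$. Clearly $h$ is trivial at all positions less than $i-2$ or greater than $j$.

Put $\omega=\rho_i\rho_{i+1}$ and $\omega'=\rho_{j-1}\rho_j$. We claim that there are {\em even}
integers $k,k'$ such that $h$ agrees with $\omega^k$ at $i-2$ and $i-1$, and with
$(\omega')^{k'}$ at $j-1$ and $j$.

Since $h\in H_{\geq i}$, it agrees at $i-2$ and $i-1$ with a word $w$ in $\rho_i,\rho_{i+1}$.
By (X3), each occupied position carries a node $v\in A_m$, and $h$ is trivial in $Q_v$. So if
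$i-2$ is occupied, $\rho_i$ occurs an even number of times in $w$. If $i-1$ is occupied, $w$ has
even length. When both are occupied, $w$ is thus an even power of $\omega$. When only $i-1$ is
occupied, $w$ is a power of $\omega$, and we can make the exponent even because $\omega$ has odd
order there. When $i-1$ is unoccupied, we can take $k=0$.

Similarly, $h$ agrees at $j-1$ and $j$ with a word $w'$ in $\rho_{j-1},\rho_j$. If $j-1$ is
occupied, then by Lemma~\ref{lem:psl}(a) the word $w'$ is trivial in a simple factor in which
$\omega'$ has even order, so it is an even power of $\omega'$. Otherwise we can take $k'=0$, as
before. This proves the claim.

An even power of $\omega$ is trivial except at $i-1$ and $i$, and an even power of $\omega'$ is
trivial except at $j-2$ and $j-1$. There are now three cases.

If $j\geq i+2$, then $h\omega^{-k}(\omega')^{-k'}$ is trivial except at $i,\ldots,j-2$. It lies in
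$H_{[i,j]}$ by Lemma~\ref{lem:local}(a), and hence so does $h$.

If $j=i$, then $h$ is trivial except at $i-1$. Its component at a node $v$ in that position is a
power of $b_vc_v$, and it lies in $\la a_v,b_v\ra$. By Lemma~\ref{lem:three}, $h=1$.

If $j=i+1$, then $\omega'=\omega$. Let $n_1$ and $n_2$ be the orders of the projections of
$\omega$ to positions $i-1$ and $i$, so that $n_1$ is prime to 6. We show that
$k\equiv k'\pmod{\gcd(n_1,n_2)}$. By (P) and (X2), this greatest common divisor is 1 unless $o$ and
$o'$ have positions $i-1$ and $i$. In that case it divides the order of $\omega$ in each of $Q_o$
and $Q_{o'}$, again by (P). Also $\{o,o'\}=A_1$ is a bar, so by~\eqref{eq:bars} the image of $h$
in $Q_o\times Q_{o'}$ is a power of $\omega$, and the congruence follows. Hence there is an integer
$K$ with $K\equiv k\pmod{n_1}$ and $K\equiv k'\pmod{2n_2}$. It is even, so $h$ is the image of
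$\omega^K$.

In all cases $h\in H_{[i,j]}$, so we may assume that $g\in P$. By~\eqref{eq:bars}, the component
of $g$ in $P_\beta$ lies in the Sylow $\lambda_\beta$-subgroup $P_\beta\cap(B_\beta)_{[i,j]}$ of
$(B_\beta)_{[i,j]}$. This is the image of the Sylow $\lambda_\beta$-subgroup
$P_\beta\cap G_{[i,j]}$ of $G_{[i,j]}$. So every component of $g$ lies in $G_{[i,j]}$, as
required.
\end{proof}

\begin{proposition}
\label{prop:constraints}
Let $(G;\{\tau_0,\ldots,\tau_{n-1}\})$ be any string C-group representation of $G$. For each node
$v$ there is an integer $y(v)$ such that the generators with noncentral image in $X_v$ are
precisely $\tau_{y(v)},\tau_{y(v)+1},\tau_{y(v)+2}$. Moreover, the following hold.
\begin{enumerate}
\item[(a)] $n=\max y-\min y+3$.
\item[(b)] If $\{u,v\}$ is a link, then $|y(u)-y(v)|$ is at most its length.
\item[(c)] If $\{u,v\}$ is a conflict, then $|y(u)-y(v)|\neq1$.
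\item[(d)] If $0\notin S$, then $y(o)\neq y(o')$.
\end{enumerate}
\end{proposition}

\begin{proof}
The existence of $y(v)$ follows from our description of the involutions of $X_v$, and
Lemma~\ref{lem:psl}(d) applied to $Q_v$.

(a) Suppose that some $\tau_i$ has central image in every $X_v$. Then $\tau_i\in Z(H)\times P$,
and so $\tau_i$ is central in $G$, because $P$ has odd order. As $G$ is perfect, the other
generators already generate $G$, contrary to~\eqref{eq:int}. Taking $i=0$ and $i=n-1$ shows that
$\min y=0$ and $\max y=n-3$.

(b) Let $\beta=\{u,v\}$. The image of $\tau$ in $H_\beta$ is a local string, for which $M_\beta$
has spread $|y(u)-y(v)|$. It lifts to $M_\beta^{k_\beta}\rtimes H_\beta$, since this group is a
quotient of $G$. By Lemma~\ref{lem:lift}(a),
\[
h^1(\tau,M_\beta)\geq k_\beta=h^1(\rho^\beta,M_\beta).
\]
If the link has length 1, parts (a) and (b) of Lemma~\ref{lem:spread} show that the spread is at
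most 1. If it has length 2, part (c) shows that the spread is at most 2.

(c) We first show that, for every node $v$, the group
$U_v=\la\tau_{y(v)},\tau_{y(v)+1},\tau_{y(v)+2}\ra$ contains $Y_v$. It maps onto the quotient
$L_{q_v}^{\kappa(q_v)}$ of $X_v$, and hence so does the subgroup generated by its $q_v$-elements.
These elements lie in $Y_v$, because $q_v$ does not divide $|G:Y_v|$ by (P). They generate the
perfect group $Y_v$ modulo its center, and so they generate $Y_v$.

Now let $e=\{u,v\}$ be a conflict, and suppose that $y(u)=i-1$ and $y(v)=i$. By (P), the
$\ell_e$-part of $\tau_i\tau_{i+1}$ has the form $z_uz_v$, with $z_u\in Y_u$ and $z_v\in Y_v$. The
orders of $\tau_i\tau_{i+1}$ in the simple quotients of $Y_u$ are the right labels of
$\kappa(q_u)$ distinct classes of triples. For $Y_v$ they are, likewise, left labels. So
$z_u\neq1\neq z_v$ by Lemma~\ref{lem:psl}(c). We have
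\[
z_u\in U_u\leq G_{\leq i+1},\qquad z_v\in U_v\leq G_{\geq i},\qquad
z_uz_v\in G_{\leq i+1}\cap G_{\geq i}.
\]
Hence both $z_u$ and $z_v$ lie in $G_{\leq i+1}\cap G_{\geq i}=\la\tau_i,\tau_{i+1}\ra$. But they
generate a noncyclic group of odd order, which cannot lie in a dihedral group.

(d) Otherwise $Q_o\times Q_{o'}=L_{p_o}^{2\kappa(p_o)}$ has a string with three terms. This is
impossible by Hall's lemma and Lemma~\ref{lem:psl}(b).
\end{proof}

\noindent{\bf Proof of Theorem~\ref{thm:main}.}~
By Proposition~\ref{prop:exist}, $G$ is perfect and $R\subseteq\rk(G)$. Conversely, take a
representation of rank $n$, and let $y$ be as in Proposition~\ref{prop:constraints}. Subtract a
constant from $y$ so that $y(o)=0$; this preserves (a)--(d). Consider an arm $A_s$ on which $y$ is
not identically zero.

Suppose that $s\geq3$. By (b), the differences between the values of $y$ at consecutive nodes lie
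in $\{0,\pm1\}$. By (c), no sum of two consecutive differences is $\pm1$, so all the differences
are nonzero. No sum of three consecutive differences is $\pm1$ either, so they are all equal.
Thus $y(v_{s,t})=\varepsilon_st$ for all $t$, where $\varepsilon_s=\pm1$. By (b) and (c) the same
conclusion holds if $s=1$, or if $s=2$ and $1\notin S$. In the remaining case $s=2$ and $1\in S$,
and we get $y(v_{2,1})=\varepsilon_2=\pm1$ and $y(v_{2,2})\in\{0,2\varepsilon_2\}$.

In every case the values of $\varepsilon_sy$ on $A_s$ are nonnegative, and the largest belongs to
$S$. Also $y(v_{s,t})=\varepsilon_st$ when $t$ is the least positive height in $A_s$. Two such arms
cannot have opposite signs, for the two values on the link of type (ii) joining them would then
differ by twice its length. It follows that either $y$ is identically zero, or
$\max y-\min y\in S$. In the first case $0\in S$, by (d). So $n\in R$ by (a).

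Finally, successive values of $y$ differ by at most 2. Any two consecutive generators therefore
belong to the three generators of some node, and so do not commute.
$\Box$
\bigskip

\noindent{\bf Proof of Corollary~\ref{coro:all}.}~
The set $\rk(G)$ is finite. If it contains 1, then $|G|=2$ and $\rk(G)=\{1\}$. If it contains 2,
then $G$ is dihedral. The four-group has $\rk(G)=\{2\}$, and a larger dihedral group has
irreducible representations only in rank 2~\cite[Lemma 2.2]{bl}. A reducible representation
decomposes $G$ as a direct product. For $|G|>4$ this is possible only when $|G|\equiv4\pmod8$,
and the factors are then a group of order 2 and a directly indecomposable dihedral group. In that
case $\rk(G)=\{2,3\}$, and otherwise $\rk(G)=\{2\}$. The empty set occurs for a group of order 3,
and Theorem~\ref{thm:main} supplies all the remaining sets.
$\Box$

%%%%%%%
\section{Final thoughts}
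Theorem~\ref{thm:main} shows that any rank reduction theorem needs a hypothesis, either on the
representation (as in~\cite{bl}) or on the group. This remains true if one may choose entirely
new generators, and even if representations of smaller rank are known to exist. The same applies
to any procedure for raising the rank. If the conjecture of Brooksbank and Leemans is true, its
proof must use properties of simple groups that perfect groups lack.

Our groups are far from simple, in that each constraint is imposed by a normal subgroup or a
quotient of its own. The nonabelian composition factors are also essential to the construction,
since they allow any number of nodes to share the same three generators. This leaves two natural
classes to explore.

\begin{question}
Which sets have the form $\rk(G)$ for a finite solvable group $G$? Is there an absolute bound on
the length of a rank gap in an almost simple group?
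\end{question}

\end{document}
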